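\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Hopping Against the Current: Invasion of Disordered Reaction-Diffusion Systems with Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how fast a population of discrete particles invades a desert containing sparse, randomly placed oases in a uniform flow. For the linear source model of Missel and Dahmen, we prove that the mean infection time per unit length in direction $e$ is $\exp[\kappa n^{-1/d}(\sigma(e)+o(1))]$ as the oasis density $n$ tends to zero, in every dimension $d\ge2$ and at every flow velocity $v$. Here $\kappa$ is an explicit inverse length and $\sigma(e)$ is a threshold of directed continuum percolation. At $v=0$ this proves the exponential factor of their hopping estimate. We find $\sigma$ up to constants depending only on $d$ and show that it is exactly constant on a hemisphere. In strong flow the exponent falls like $|v|^{-1/d}$ downstream and grows like $|v|$ upstream. The exponential rate of a planar front follows as well.
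\end{abstract}

\maketitle

Populations in flowing, patchy environments are commonly described by the reaction-diffusion equation
\begin{equation}
\partial_t c=D\nabla^2c-v\cdot\nabla c+U(x)c-qc^2 ,
\end{equation}
where $D$ is the diffusion constant, $v$ is the flow velocity and $q$ measures competition. The growth rate $U$ is positive on ``oases'' and equals $-z<0$ in the surrounding ``desert.'' The effect of flow on a single oasis has been studied in theory \cite{nelson} and with bacteria \cite{lin}. When oases are far apart, a new one is colonized by a stray individual, and the discreteness of the population sets the speed of invasion.

Missel and Dahmen \cite{md,mdlong} treated this regime by replacing each populated oasis with a source of independent particles. For $v=0$, an analogy with hopping conduction \cite{ahl,se} led them to the estimate
\begin{equation}
\langle T_{\rm infection}\rangle/L\simeq\langle T(R_{\max})\rangle/L_0 \label{md}
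\end{equation}
for the time to travel a long distance $L$. Here $R_{\max}$ is the continuum percolation radius of the oases, $\langle T(R)\rangle$ is the mean time for one hop of length $R$, and $L_0$ is a correlation length. The argument is heuristic, and their letter leaves open both the effect of convection on many oases and the advance of a planar front.

Convection makes the underlying percolation problem directed, although hops remain possible in every direction. Directed percolation has been used heuristically for hopping in strong electric fields \cite{ns}, while the rigorous critical path analysis of Refs.~\cite{fm,fagg} concerns symmetric resistor networks. The closest mathematical work is that of Garet and Marchand \cite{gm21}. They showed that on oriented lattices with cycles the threshold can depend on direction and that the transition is sharp. An invasion speed requires more: above the threshold there must be paths of linear length to a prescribed distant place. The classical constructions of such paths \cite{gm90,bg} rely on reflection symmetries or on a time direction.

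Here we construct these paths in every direction and obtain the exact exponential rate of invasion at arbitrary flow. We work throughout with the source model of Ref.~\cite{md}, so populated oases never go extinct. We first bound the time of a single hop, then state the results for many oases and prove them.

A populated oasis emits particles from its center as a Poisson process of rate $g$. Each particle independently diffuses with constant $D$, drifts with velocity $v$ and dies at rate $z$. An empty oasis, a ball of radius $a$, becomes populated when a particle first touches it. The particle is unaffected. Let $\tau_x(R)$ be the delay between the colonization of $x$ and the first visit of one of its particles to the ball of radius $a$ around $x+R$. Define
\begin{equation}
\kappa=\sqrt{\frac zD+\frac{|v|^2}{4D^2}},\qquad F(R)=|R|-\frac{v\cdot R}{2D\kappa},
\end{equation}
and $u=|v|/2D\kappa<1$. The function $F$ is subadditive and satisfies $(1-u)|R|\le F(R)\le2|R|$. Below, $C$ denotes constants that may change from line to line.

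At time $t$ after its emission, a particle has density
\[
(4\pi Dt)^{-d/2}\exp\Big[-D\kappa^2t-\frac{|y|^2}{4Dt}+\frac{v\cdot y}{2D}\Big]
\]
at displacement $y$. For $t=(1+|R|)/2D\kappa$, it therefore lies in the target ball with probability at least $C^{-1}(1+|R|)^{-d/2}e^{-\kappa F(R)}$. Waiting for the first such particle gives
\begin{equation}
\langle\tau_x(R)\rangle\le C(1+|R|)^{d/2}e^{\kappa F(R)}. \label{up}
\end{equation}
For the converse, let $\omega$ be a unit vector and $k=\kappa\omega-v/2D$. Since $D|k|^2+v\cdot k=z$, the quantity $e^{k\cdot y}$, evaluated on a particle and set to zero at its death, is a martingale. Thus $k\cdot y$ ever reaches $r$ with probability at most $e^{-r}$. For any $\epsilon>0$, finitely many $\omega$ suffice to give $\max_\omega k\cdot y\ge(1-\epsilon)\kappa F(y)$. Summing over these and over the emitted particles,
\begin{equation}
P\big(\exists R:\,F(R)\ge r,\ \tau_x(R)\le t\big)\le C_\epsilon\,t\,e^{-(1-\epsilon)\kappa r}. \label{low}
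\end{equation}

Now let the oasis centers form a Poisson process of density $n$ in $\mathbb R^d$, $d\ge2$. Let $T(x,y)$ be the infection time of the oasis nearest $y$ when only the oasis nearest $x$ is initially populated. It is the infimum of $\sum_i\tau_{x_i}(x_{i+1}-x_i)$ over chains of oases joining the two. It obeys the triangle inequality and has finite mean by (\ref{up}). By Kingman's theorem \cite{kingman}, $T(0,Le)/L$ converges in $L^1$ to a constant $\mu(e)$, and $\mu$ is convex and positively homogeneous. For unit $e$, this \emph{time constant} is the large-$L$ limit of the left side of (\ref{md}).

To describe $\mu$, take a Poisson process $\Pi$ of unit density, and call the hop from $x$ to $y$ \emph{open at level} $s$ if $F(y-x)\le s$. Write $A\to A'$ if a path of open hops leads from a point of $\Pi$ in $A$ to one in $A'$. Write $P_s$ for probability at level $s$, and $B(x,r)$ for a ball. For a unit vector $e$, let $\sigma(e)$ be the infimum of the levels $s$ at which, for some $m$,
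\begin{equation}
\limsup_{L\to\infty}P_s\big(B(0,m)\to B(Le,m)\big)>0. \label{sigma}
\end{equation}

\textbf{Theorem 1.} \emph{Fix $d\ge2$, $a,g,D,z>0$ and any $v$, and put $\beta=\kappa n^{-1/d}$. Uniformly over unit vectors $e$,}
\begin{equation}
\lim_{n\to0}\beta^{-1}\ln\mu(e)=\sigma(e). \label{main}
\end{equation}
\emph{Suppose instead that the half-space $\ell\cdot x\le0$, $|\ell|=1$, is initially populated. Let $T_\ell(L)$ be the infection time of the oasis nearest $L\ell$, and let $\sigma_\ell=\min_{\ell\cdot e\ge0}\sigma(e)$. For every $\epsilon>0$ and all small enough $n$,}
\[
\big|\beta^{-1}\ln[T_\ell(L)/L]-\sigma_\ell\big|<\epsilon
\]
\emph{with probability tending to one as $L\to\infty$.}

\textbf{Theorem 2.} \emph{The threshold $\sigma$ is a continuous function of the angle $\theta$ between $e$ and $v$. With $\cos_+=\max(\cos,0)$ and a constant $C_d$ depending only on $d$,}
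\begin{equation}
C_d^{-1}\le\frac{\sigma(\theta)}{(1-u^2\cos_+^2\theta)^{(d+1)/2d}}\le C_d . \label{shape}
\end{equation}
\emph{Moreover, $\sigma$ is monotone on $[0,\pi]$ and equals its maximum on all of $[\pi/2,\pi]$ or on all of $[0,\pi/2]$. The first alternative holds whenever $u$ exceeds some $u_0(d)<1$. For $v=0$, $n^{-1/d}\sigma=R_{\max}$.}

One might try to include convection in (\ref{md}) by using the exponent $\kappa R_{\max}(1-u\cos\theta)$ of a single hop. That expression is constant on no hemisphere, so Theorem 2 rules it out for every $v\ne0$.

Both theorems rest on a statement about percolation. Call a unit vector $w$ \emph{passable} at level $s$ if for every $\eta>0$ there are $m$ and $C$ with the following property. For all large $L$, with probability at least $1-\eta$, an open path of at most $CL$ hops leads from $B(0,m)$ to $B(Lw,m)$ inside $B(0,2L)$.

\textbf{Theorem 3.} \emph{If $s>\sigma(e)$, then $e$ is passable at level $s$. If $s<\sigma(e)$, the probability in (\ref{sigma}) decays exponentially in $L$ for every $m$.}

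The proof has two main ideas. Volume-preserving linear maps let us steer a path without any symmetry. One passable direction can then be used to feed paths that run in any other direction.

We begin with four elementary tools. Put $K=\{F\le1\}$. At level $s$, every hop shorter than $r_0=s/2$ is open, and no open hop is longer than $R_0=s/(1-u)$.

First, a dilation turns density $\lambda$ and level $s$ into density one and level $\lambda^{1/d}s$. Adding a sufficiently thin independent Poisson process (``sprinkling'') therefore costs an arbitrarily small increase in level.

Second, given $s<s'$, there is $\rho\in(0,1/6)$ such that, for unit $w$, $|w'-w|\le3\rho$ and all $m,M,r,R$,
\begin{multline}
P_{s'}\big(B(0,2m)\to B(Mw',2r)\text{ in }B(0,2R)\big)\\
\ge P_s\big(B(0,m)\to B(Mw,r)\text{ in }B(0,R)\big). \label{deform}
\end{multline}
To see this, choose a unit vector $w^\perp\perp w$. Let the linear map $A$ send $w$ to $w'$, send $w^\perp$ to $w^\perp/(w\cdot w')$, and fix the vectors orthogonal to both. Then $\det A=1$, so $A$ preserves the law of $\Pi$. Also $\|A-I\|=O(\rho)$, so $\|A\|\le2$ and $A(sK)\subset s'K$ for small $\rho$.

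Third, if the union of $k$ increasing events has probability at least $1-\eta$, one of them has probability at least $1-\eta^{1/k}$. This is the square-root trick, a consequence of the Harris inequality \cite{grimmett,mr}.

Fourth, consider oriented site percolation on $\{0,\dots,N\}^2$, with sites closed independently with probability $\eta$. The corner $(0,0)$ is joined to $(N,N)$ with probability at least $1-f(\eta)$, where $f(\eta)\to0$ as $\eta\to0$, uniformly in $N$. This is the usual contour estimate \cite{durrett}: a blocking contour of length $k$ starts within distance $k$ of one of these two corners and requires at least $k/4$ closed sites.

We will build paths by \emph{exploration} from a bounded set $S$. At each stage there is a finite set $\mathcal C$ of reached points, each the end of an open path in $\mathcal C$ starting in $S$. The \emph{covered region} is $E=S\cup(\mathcal C+sK)$. Any point found in $E$, from $\Pi$ or from a sprinkled process, may be added to $\mathcal C$. We only ever inspect $\Pi$ inside $E$. Given the history, $\Pi$ outside $E$ is therefore still a unit Poisson process.

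For a given $m$, say that $E$ has $J$ \emph{footholds} in $Y$ if it contains $J$ balls $B(y_i,r_0)$ whose centers lie in $Y$ and are more than $2(m+r_0)$ apart. If a reached path enters $B(x,R/2)$ from outside $B(x,R)$, then $E$ has $J$ footholds in $B(x,R)$, provided $R$ is large in terms of $J$ and $m$.

The first lemma is a version of the sprinkling step of Grimmett and Marstrand \cite{gm90}; see also Ref.~\cite{mt}.

\textbf{Lemma 1.} \emph{Let $\Omega$ be a bounded set containing $Y+B(0,m+r_0)$, and suppose that}
\[
P_s\big(B(y,m)\to Z\text{ in }\Omega\big)\ge1-\eta\quad\text{for all }y\in Y .
\]
\emph{Suppose $E$ has $J$ footholds in $Y$. Using two fresh Poisson processes of density $\epsilon\le1$ in $\Omega$, the exploration can be continued in $\Omega$ so as to reach $Z$ with conditional probability at least}
\[
1-\eta^\epsilon-(1-p_0)^J ,
\]
\emph{where $p_0=p_0(m,\epsilon,s)>0$. Each new point is joined to the previously covered region by a number of hops bounded in terms of $\Omega$ and $s$.}

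\emph{Proof.} Tile space by cubes of diameter $r_0/2$. Say that the first sprinkled process fills $y_i$ if it has a point in every cube meeting $B(y_i,m)$. These events are independent and have probability at least some $p_0>0$. If $y_i$ is filled, its points can all be reached, because points in touching cubes are linked and one of them lies in $B(y_i,r_0)$. Adding them makes $E\supset B(y_i,m)$.

Condition on this enlarged $E$. Let $\Gamma$ be the set of positions $x\in E\cap\Omega$ that lie in $Z$, or from which an open path through $\Pi\cap(\Omega\setminus E)$ leads to $Z$. Imagine placing an independent unit Poisson process in $E$. Together with $\Pi\setminus E$ it forms a unit Poisson process, so $B(y_i,m)\to Z$ in $\Omega$ with probability at least $1-\eta$. The last point of such a path in $E$ lies in $\Gamma$. Hence $\langle e^{-|\Gamma|}\rangle\le\eta$.

By Jensen's inequality, the second sprinkled process misses $\Gamma$ with probability $\langle e^{-\epsilon|\Gamma|}\rangle\le\eta^\epsilon$. Add its points in $E\cap\Omega$ to $\mathcal C$. Then repeatedly add the points of $\Pi$ in the newly covered part of $\Omega$. If $\Gamma$ was hit, this reaches $Z$. Finally, a shortest open path through the new points visits each cube at most twice. $\square$

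Next we show that one likely long step can be iterated.

\textbf{Lemma 2.} \emph{For $s<s'$ there is $\delta>0$ with the following property. Let $w$ be a unit vector and let $\Lambda\ge1$. Suppose that for each $\eta>0$ there is $m$ such that}
\begin{equation}
P_s\big(B(0,m)\to B(Mw,\delta M)\text{ in }B(0,\Lambda M)\big)\ge1-\eta \label{step}
\end{equation}
\emph{for arbitrarily large $M$. Then $w$ is passable at level $s'$.}

\emph{Proof.} Fix $s_1\in(s,s')$, take $\rho$ from (\ref{deform}) for the pair $s,s_1$, and set $\delta=\rho/4$. Choose an integer $k>(4\Lambda+5)/\rho$. Then choose $\epsilon\in(0,1]$ with $(1+2k^2\epsilon)^{1/d}s_1\le s'$. After this, choose $\eta$, then $m$, then $J$, so that
\[
\eta'=\eta^\epsilon+[1-p_0(2m,\epsilon,s_1)]^J
\]
is as small as desired. Finally, fix a large $M$ satisfying (\ref{step}). We work at level $s_1$.

For large $L$, put $N=\lceil L/2M\rceil$ and
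\[
w_\pm=\frac{L}{2NM}\,w\pm\rho\,w^\perp,\qquad X_{ij}=M(iw_++jw_-),
\]
with $0\le i,j\le N$. Then $|w_\pm-w|\le2\rho$ and $X_{NN}=Lw$. To the site $(i,j)$ attach the balls $Z_{ij}$, $Y_{ij}$ and $\Omega_{ij}$ centered at $X_{ij}$, with radii $\rho M/2$, $\rho M$ and $(2\Lambda+2)M$.

If $y$ lies in $Y_{i-1,j}$ or $Y_{i,j-1}$, then $(X_{ij}-y)/M$ is within $3\rho$ of $w$. By (\ref{deform}) and (\ref{step}),
\[
P_{s_1}\big(B(y,2m)\to Z_{ij}\text{ in }\Omega_{ij}\big)\ge1-\eta .
\]
Color the sites by $(i,j)$ modulo $k$. Distinct sites of one color are at least $k\rho M$ apart, so their domains $\Omega_{ij}$ are more than $M>R_0$ apart. Give each of the $k^2$ colors its own two sprinkled processes of density $\epsilon$.

Explore from $S=Y_{00}$, and declare $(0,0)$ occupied. Treat the sites in order of $i+j$, and by color within each value of $i+j$. If a site has an occupied predecessor, apply Lemma 1 once, with $2m$ in place of $m$. Declare the site occupied if $Z_{ij}$ is reached. Since $Y_{ij}$ is disjoint from $S$, a success creates $J$ footholds in $Y_{ij}$, so the construction can continue.

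Every attempt succeeds with conditional probability at least $1-\eta'$. The occupied sites therefore dominate the cluster of the origin in oriented site percolation. Thus $Z_{NN}$ is reached with probability at least $1-f(\eta')$.

There are at most $2Nk^2$ rounds, one for each color and each value of $i+j$. Attempts in the same round do not affect one another, so each round lengthens the paths by a bounded number of hops. We obtain a path of $O(L)$ hops from $B(0,\rho M)$ to $B(Lw,\rho M)$, lying in $B(0,2L)$ for large $L$. The total density is $1+2k^2\epsilon$, and a dilation completes the proof. $\square$

Let $\sigma^*(w)$ be the infimum of the levels at which $w/|w|$ is passable, with the value $\infty$ allowed for now. Put
\[
Q_s=\{0\}\cup\{w\ne0:\sigma^*(w)\le s\}.
\]

\textbf{Lemma 3.} \emph{The function $\sigma^*$ is continuous. Each $Q_s$ is a closed convex cone, and it equals $\mathbb R^d$ if it contains a line.}

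\emph{Proof.} If the unit vector $w$ is passable at level $s$, then (\ref{step}) holds for every unit vector within $\delta/2$ of $w$. All of these are passable at level $s'$. Since $\delta$ does not depend on $w$, this proves continuity, and hence closedness.

For convexity, let the directions of $w_1$ and $w_2$ be passable at level $s$, with $|w_1+w_2|=1$. Fix $s<s_1<s'$, take $\delta$ for the pair $s_1,s'$, and fix $\epsilon$ with $(1+2\epsilon)^{1/d}s\le s_1$. Explore $\Pi$ from $B(0,m)$ inside $\Omega=B(0,3M(|w_1|+|w_2|))$. With probability at least $1-\eta$ we reach $B(Mw_1,m)$. For large $M$, this gives arbitrarily many footholds in
\[
Y=B\big(Mw_1,\tfrac12\min(\delta,|w_1|)M\big).
\]
For every $y\in Y$, the ball $B(y,m)$ leads to $B(M(w_1+w_2),\delta M)$ in $\Omega$ with probability at least $1-\eta$. Lemma 1 and a dilation give (\ref{step}) for $w_1+w_2$ at level $s_1$. By Lemma 2, $w_1+w_2$ is passable at level $s'$.

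Finally, suppose $\pm w\in Q_s$ with $w\ne0$, and let $x\in\mathbb R^d$ and $s'>s$. By continuity, $x+tw\in Q_{s'}$ for large $t$. Adding $-tw$ gives $x\in Q_{s'}$. Letting $s'\downarrow s$ gives $x\in Q_s$. $\square$

Condition (\ref{step}) asks for a very likely path starting from a ball of fixed size. We now show that a much weaker condition suffices. For a unit vector $w$, define the event
\[
A_M(\gamma,\Lambda)=\{B(0,\gamma M)\to B(Mw,\gamma M)\text{ in }B(0,\Lambda M)\}.
\]
Call $w$ \emph{crossable} at level $s$ if $\limsup_{M\to\infty}P_s(A_M(\gamma,2))>0$ for every $\gamma>0$.

\textbf{Lemma 4.} \emph{If $w$ is crossable at level $s$, it is passable at every level $s'>s$.}

\emph{Proof.} We use a lattice approximation. Round the points of $\Pi$ to $b\mathbb Z^d$, so that sites are independently open with probability $p=1-e^{-b^d}$. Allow the hop from $x$ to $y$ when $F(y-x)\le s+2b\sqrt d$. Open paths of the continuum then round to open lattice paths.

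Conversely, open lattice paths at a parameter $p'>p$ lift to the continuum at level $s+4b\sqrt d$ and density $-b^{-d}\ln(1-p')$. Fix $b$ and $p'-p$ so small that, after a dilation, this corresponds to a level $s_0<s'$. Fix also $s_0<s_1<s_2<s_3<s'$.

(i) \emph{There is an infinite open path at level $s_0$.} We use the argument of Duminil-Copin and Tassion \cite{dct}. Let $\psi_N(p)$ be the probability that a lattice path from $0$, open after its first site, leaves $[-N,N]^d$. For a finite set $S\ni0$, let $\varphi_p(S)$ be the expected number of sites outside $S$ that can be reached from $0$ with all intermediate sites open and in $S$.

Splitting a path at its first exit from $S$ and applying the BK inequality \cite{grimmett} gives $\psi_N\le\varphi_p(S)\psi_{N-N_S}$ for some $N_S$. If $\varphi_p(S)<1$, then $\psi_N$ decays exponentially, which contradicts crossability. So $\varphi\ge1$ for all $S$ and all parameters in $[p,p']$.

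Let $\mathcal S$ be the set of sites of $[-N,N]^d$ from which there is no such escaping path. The event $\mathcal S=S$ depends only on the sites outside $S$. On this event, if $0\in S$, every site counted by $\varphi(S)$ is pivotal. Russo's formula gives $\psi_N'\ge1-\psi_N$ on $[p,p']$. Hence $\inf_N\psi_N(p')>0$.

(ii) \emph{Some direction $w_0$ is passable at level $s_1$.} By (i) and ergodicity, an infinite open path starts in $B(0,m)$ with probability tending to one as $m\to\infty$. Take $\delta$ from Lemma 2 for the pair $s_0,s_1$, and take a finite $\delta/2$-net of the unit sphere. For large $M$, the path first leaves $B(0,M)$ in a ball $B(Mw_0,\delta M)$ with $w_0$ in the net.

The square-root trick gives (\ref{step}), with $\Lambda=2$, for some member of the net. That member may depend on $m$ and $M$. Since the net is finite, one member works for infinitely many $m$, and for each of these at arbitrarily large $M$. Lemma 2 applies to it.

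(iii) \emph{For every $\gamma>0$, $\limsup_MP_{s_0}(A_M(\gamma,5))=1$.} Here we follow the method of Bollob\'as and Riordan \cite{br}. It uses the theorem of Friedgut and Kalai \cite{fk}: if an increasing event on $\mathcal N$ independent sites is invariant under a transitive group and has probability greater than $\eta\in(0,1/2)$ at $p$, then it has probability greater than $1-\eta$ at $p+C\ln(1/2\eta)/\ln\mathcal N$, with $C$ absolute.

Take $\gamma\le1$ and a lattice torus of side about $20M$. Consider the event that some translate of the lattice event $A_M(2\gamma,3)$ occurs. At $p$, its probability is bounded away from zero along a sequence $M\to\infty$. At $p'$, it therefore tends to one along that sequence.

This event is contained in a union of translates of $A_M(3\gamma,4)$, whose number is bounded in terms of $\gamma$ and $d$. By the square-root trick, the probability of $A_M(3\gamma,4)$ also tends to one. This last event does not wrap around the torus. After a dilation it lifts to $A_M(4\gamma,5)$ in the continuum, and $\gamma$ was arbitrary.

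(iv) \emph{The direction $w$ is passable at level $s'$.} Take $\rho$ from (\ref{deform}) for $s_1,s_2$ and $\delta$ from Lemma 2 for $s_3,s'$. Fix $\epsilon$ with $(1+2\epsilon)^{1/d}s_2\le s_3$. Put $\alpha=\min(\delta,1)/4$ and $\gamma=\rho\alpha$. Define
\begin{gather*}
Y=B(0,2\gamma M),\qquad \Omega=B(0,6M),\\
Z=B(-\alpha Mw_0,2m).
\end{gather*}
For $y\in Y$, the vector $(y+\alpha Mw_0)/\alpha M$ is within $2\rho$ of $w_0$. Given $\eta$, step (ii) and (\ref{deform}) provide $m$ such that, for all large $M$,
\[
P_{s_2}\big(Z\to B(y,2m)\text{ in }\Omega\big)\ge1-\eta\quad\text{for all }y\in Y.
\]

Now reverse every hop. This replaces $K$ by $-K$, and Lemma 1 remains valid. Explore backward from $S=B(Mw,\gamma M)$ in $\Omega$. By (iii), along a sequence $M\to\infty$, we reach $B(0,\gamma M)$ with probability tending to one. This gives arbitrarily many footholds in $Y$.

By Lemma 1, after sprinkling, $Z\to S$ in $\Omega$ with probability at least $1-\eta^\epsilon-o(1)$. Seen from the center of $Z$, the set $S$ lies in $B(Mw,\delta M)$. This is (\ref{step}) at level $s_3$ with $\Lambda=7$, and Lemma 2 finishes the proof. $\square$

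We now return to the particles. Measure lengths in units of $n^{-1/d}$, so that the oasis centers form $\Pi$ and $\kappa$ becomes $\beta$ in (\ref{low}). This changes $\ln\mu$ by only $O(\ln\beta)$. The next lemma shows, by a standard coarse-graining, that progress outside the cone $Q_s$ is slow.

\textbf{Lemma 5.} \emph{Let the unit vector $\ell$ satisfy $\ell\cdot w<0$ for all nonzero $w\in Q_s$. Fix $s_-<s$ and put $t_0=e^{\beta s_-}$. There is $M$ such that the following holds for all large $\beta$, all $y$ and all $m$, except with probability exponentially small in $L$. Every chain of oases from the half-space $\ell\cdot(y-x)\ge L$ to $B(y,m)$ takes time at least $t_0L/12M$, and no such chain is open at level $s$.}

\emph{Proof.} By compactness, there is $c_0\in(0,1)$ such that
\[
H=\{w:|w|=1,\ \ell\cdot w\ge-c_0\}
\]
is disjoint from $Q_s$. By Lemma 4, each $w\in H$ has a $\gamma_w>0$ for which $P_s(A_M(\gamma_w,2))\to0$. Cover $H$ by finitely many balls $B(w,\gamma_w/2)$. Let $\gamma$ be the smallest of these $\gamma_w$ and $c_0/2$.

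Tile space by cubic cells of diameter $\gamma M$, labeled by their centers $\zeta$. Call $\zeta$ \emph{leaky} if an open path starts in its cell and first leaves $B(\zeta,M)$ at a point whose direction from $\zeta$ lies in $H$. The covering shows that the probability of being leaky tends to zero as $M\to\infty$. We take $M\ge\max(1,2R_0)$.

Call a displacement $R$ \emph{slow} for the oasis $x$ if $\tau_x(R)>t_0(1+|R|)$. Let $r_x$ be the supremum of $|R|$ over the displacements that are neither open nor slow, and let $r_x=0$ if there are none. The $r_x$ are independent marks on $\Pi$.

Apply (\ref{low}) to each shell $s+j\le F(R)<s+j+1$, with $(1-\epsilon)s>s_-$. For any fixed $\xi>0$,
\begin{multline*}
\langle e^{\xi r_x}1_{r_x>0}\rangle\le\\
C\sum_{j\ge0}(1+j)\,e^{C\xi(1+j)+\beta s_--(1-\epsilon)\beta(s+j)},
\end{multline*}
which tends to zero as $\beta\to\infty$. Define
\[
G_\zeta=M\,1_{\zeta\ {\rm leaky}}+\sum_{x\in\Pi\cap B(\zeta,M)}(M+r_x)1_{r_x>0}.
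\]
This depends only on the marked points in $B(\zeta,2M)$. Use the Cauchy-Schwarz inequality and the exponential formula for Poisson sums. For any fixed $\xi$, taking first $M$ and then $\beta$ large gives
\begin{equation}
\langle e^{\xi G_\zeta/M}\rangle\le2. \label{mom}
\end{equation}

Given a chain, let $\zeta_0$ be the cell of its first point. Given $\zeta_i$, let segment $i$ run from the last visit to that cell until the next exit from $B(\zeta_i,M)$. Let $\zeta_{i+1}$ be the cell of the exit point. Stop at the first $\zeta_k$ for which there is no such exit. The cells are distinct, the segments share no hop, and $\zeta_k$ is within $M+m$ of $y$.

Put $\Delta_i=\zeta_{i+1}-\zeta_i$, so that $|\Delta_i|\ge M/2$. Let $t_i$ be the time taken by segment $i$. We claim that
\begin{equation}
\ell\cdot\Delta_i+\tfrac12c_0|\Delta_i|\le6\,(G_{\zeta_i}+Mt_i/t_0). \label{seg}
\end{equation}
If the segment is open and $\zeta_i$ is not leaky, the exit direction lies outside $H$. The left side is then at most $-c_0M/2+3\gamma M/4\le0$.

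In all other cases $G_{\zeta_i}+Mt_i/t_0\ge M$. The last hop of the segment has length at most $\max(R_0,G_{\zeta_i},t_i/t_0)$. Hence $|\Delta_i|\le3(G_{\zeta_i}+Mt_i/t_0)$, and (\ref{seg}) follows.

Put $\Sigma=\sum_i|\Delta_i|$. For large $L$,
\[
\Sigma\ge\ell\cdot(\zeta_k-\zeta_0)\ge L-m-2M\ge L/2 .
\]
If $\sum_{i<k}G_{\zeta_i}\le c_0\Sigma/12$, then summing (\ref{seg}) gives $\sum_it_i\ge t_0L/12M$. For an open chain, (\ref{seg}) holds without the term $t_i$, and summing gives a contradiction.

It remains to exclude sequences with $\sum_{i<k}G_{\zeta_i}>c_0\Sigma/12$. Consider those with $jM\le\Sigma<(j+1)M$. They have $k\le2(j+1)$. Encoding each as a marked nearest-neighbor walk on the cells, run backward from $\zeta_k$, shows that there are at most $C\,C_1^{j+1}$ of them, with $C_1=C_1(d,\gamma)$.

The cells split into $k_1=k_1(d,\gamma)$ classes, within each of which the $G_\zeta$ are independent. By H\"older's inequality and (\ref{mom}),
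\[
\Big\langle\exp\Big[\frac{\xi}{k_1M}\sum_{i<k}G_{\zeta_i}\Big]\Big\rangle\le2^k .
\]
The probability of a bad sequence for this $j$ is thus at most $C(4C_1)^{j+1}e^{-\xi c_0j/12k_1}$. Choose $\xi$ so that this is at most $Ce^{-j}$. The choice does not involve $M$, so it can be made before (\ref{mom}) is imposed. Summing over $j\ge L/2M-1$ completes the proof. $\square$

\emph{Proof of Theorem 3.} By definition, $\sigma\le\sigma^*$. Let $s<\sigma^*(e)$. By Lemma 3, $Q_s$ is a closed convex cone that contains neither $e$ nor a line. So there is a unit vector $\ell$ with $\ell\cdot e>0$ and $\ell\cdot w<0$ on $Q_s\setminus\{0\}$. Lemma 5 gives exponential decay of the probability in (\ref{sigma}). Hence $\sigma=\sigma^*$, and both assertions follow. $\square$

\emph{Proof of Theorem 2.} Let $v$ point along the first axis. The map
\[
x\mapsto s^{-1}\big((1-u^2)x_1,\ \sqrt{1-u^2}\,x_\perp\big)
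\]
sends $sK$ to the unit ball $\mathcal B$ centered at $o=(u,0)$. It turns $\Pi$ into a Poisson process of density
\[
\lambda=s^d(1-u^2)^{-(d+1)/2}.
\]
The ray through $e$ becomes the ray through $e'=(\sqrt{1-u^2}\cos\theta,\ \sin\theta\,\omega)$, where $\omega$ is a transverse unit vector. Let $y_0$ be the point of this ray closest to $o$, and put $h=1-|y_0-o|$. Direct computation gives
\[
h\le1-|y_0-o|^2=\frac{1-u^2}{1-u^2\cos_+^2\theta}\le2h .
\]
So (\ref{shape}) follows if the threshold value of $\lambda h^{(d+1)/2}$ is bounded above and below in terms of $d$ alone.

Let $\nu$ be the unit vector from $o$ to $y_0$, or any unit normal to the ray if $y_0=o$. Then $\nu\cdot y_0=0$, $\nu\cdot e'\ge0$ and $\max_{\mathcal B}\nu\cdot x=h$. The section of $\mathcal B$ at depth $t$ below this maximum has radius at most $\sqrt{2t}$. Therefore
\begin{align*}
I=\int_{\mathcal B}e^{\nu\cdot x/h}dx&\le C\int_0^\infty t^{(d-1)/2}e^{1-t/h}dt\\
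&\le Ch^{(d+1)/2},
\end{align*}
with $C$ depending only on $d$.

By the Mecke formula, the expected number of $k$-hop paths from a fixed bounded set to a fixed half-space $\nu\cdot x\ge-r$ is $O((\lambda I)^k)$. Reaching a distance $L$ along the ray takes at least of order $L$ hops. Thus (\ref{sigma}) fails when $\lambda I<1$, which proves the lower bound.

For the upper bound, $\mathcal B$ contains the ellipsoid centered at $y_0$ with semiaxis $h/4$ along $\nu$ and all other semiaxes $\sqrt h/2$. Indeed, $(1-3h/4)^2+h/4\le1$. A linear map turns this ellipsoid into a unit ball centered on the image of the ray. The new density is $2^{-d-1}\lambda h^{(d+1)/2}$.

That ball contains a ball $B(y_1,1/2)$ with $y_1$ on the ray and $|y_1|\ge1/2$. Let $w_\pm=y_1\pm w^\perp/4$, with $w^\perp$ a unit normal to the ray. The balls $B(iw_++jw_-,1/8)$ are disjoint. Every hop from one of them to either of its two successors is open.

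Once $\lambda h^{(d+1)/2}$ exceeds a constant depending on $d$, each ball is occupied with probability close to one. Oriented percolation from $(0,0)$ to $(N,N)$ then gives (\ref{sigma}). This proves (\ref{shape}). In particular, $0<\sigma<\infty$, and $\sigma=\sigma^*$ is continuous.

The cones $Q_s=\{0\}\cup\{\sigma\le s\}$ are convex and symmetric about the flow axis. It follows that $\sigma$ is nondecreasing on $[0,\pi/2)$ and nonincreasing on $(\pi/2,\pi]$. At the level $\sigma(\pi/2)$, the cone contains a transverse line. At the level $\max(\sigma(0),\sigma(\pi))$, it contains the axis. By Lemma 3, both levels equal $\max\sigma$.

Hence $\sigma$ is constant on the half of $[0,\pi]$ whose outer endpoint attains the maximum, and it is monotone overall. For $u$ near one, (\ref{shape}) gives $\sigma(0)<\sigma(\pi)$.

For $v=0$, $\sigma$ is isotropic. Below the percolation radius all clusters are finite, so (\ref{sigma}) fails. Above it, the argument of step (ii) in Lemma 4 gives a passable direction. Thus $n^{-1/d}\sigma=R_{\max}$. $\square$

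\emph{Proof of Theorem 1.} Let $s_-<s<\sigma(e)$, and choose $\ell$ as in the proof of Theorem 3. The oasis nearest a given point lies within distance $m$ of it with probability close to one for large $m$. Lemma 5 therefore gives, for all large $\beta$,
\[
\mu(e')\ge e^{\beta s_-}\,\ell\cdot e'/12M
\]
for every unit vector $e'$ near $e$.

Now let $s>\sigma(e)$. By Theorem 3, with probability at least $1/2$ an open path of at most $CL$ hops joins $B(0,m)$ to $B(Le,m)$. Here $C$ and $m$ do not depend on $\beta$. Select such a path using the oasis positions alone.

By (\ref{up}), each of its hops has conditional mean duration at most $C\beta^{d/2}e^{\beta s}$. The two extra hops from the oasis nearest $0$ and to the oasis nearest $Le$ have length at most $2m$, so their means are bounded in $L$. By Markov's inequality,
\[
T(0,Le)\le CL\beta^{d/2}e^{\beta s}
\]
with probability at least $1/4$ for all large $L$. Since $T(0,Le)/L$ converges in probability to a constant, $\mu(e)\le C\beta^{d/2}e^{\beta s}$.

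By continuity, $e$ lies in the interior of a cone spanned by $d$ directions with $\sigma<s$. Convexity of $\mu$ then extends this upper bound to a neighborhood of $e$. Compactness of the sphere gives (\ref{main}) uniformly.

For the planar front, Lemma 5 applies with the given normal $\ell$ at every level $s<\sigma_\ell$. This gives the lower bound. If $s>\sigma_\ell$, continuity provides a unit vector $e$ with $\ell\cdot e>0$ and $\sigma(e)<s$. The oasis nearest $L\ell-2Le/(\ell\cdot e)$ is initially populated with probability tending to one. Hence $T_\ell(L)/L\le2\mu(e)/(\ell\cdot e)+o(1)$ in probability, which gives the upper bound. $\square$

In summary, invasion through sparse oases is governed in every direction, and at every flow velocity, by one percolation threshold. At zero flow, (\ref{main}) establishes the factor $e^{\kappa R_{\max}}$ in the estimate (\ref{md}). For $|v|\gg\sqrt{Dz}$, Eqs.~(\ref{main}) and (\ref{shape}) give, up to constants depending only on $d$,
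\[
\lim_{n\to0}n^{1/d}\ln\mu\asymp
\begin{cases}
\sqrt{z/D}\,\big(Dz/|v|^2\big)^{1/2d}, & \theta=0,\\[2pt]
|v|/D, & \theta\ge\pi/2 .
\end{cases}
\]
In this regime, crossing the current has exactly the same exponential cost as moving straight against it.

Three questions remain. Our method does not determine the power-law prefactor, such as $L_0$ in (\ref{md}). For weak flow we expect the downstream direction to be strictly the fastest, but we have proved this advantage over the upstream hemisphere only for $u>u_0(d)$. Finally, the source model assumes that oases stay populated, and we have not treated their extinction in the model with competition.

\end{document}
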